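\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\RHom}{\mathsf{RHom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\tExt}{\widehat{\mathsf{Ext}}{}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Dm}{\mathsf{D}^-}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\domdim}{\mathsf{domdim}}
\DeclareMathOperator{\findim}{\mathsf{findim}}
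\DeclareMathOperator{\gldim}{\mathsf{gldim}}

\begin{document}

\title{Dominant Dimension on a Derived Equivalence Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that the finite dominant dimensions occurring in a derived equivalence class of finite-dimensional algebras need not be bounded. We construct a class in which every algebra has finite dominant dimension and every integer $n\geq 2$ is attained. All these values come from tilting modules over one algebra. In the opposite direction, let $A$ be a non-self-injective algebra whose projective-injective modules are preserved by the Nakayama functor. We prove that the dominant dimension of $A$ is at most the finitistic dimension of any algebra derived equivalent to $A$. This bound is sharp and, unlike the known ones, does not depend on the equivalence. As an application, derived equivalent minimal Auslander--Gorenstein Morita algebras have the same dominant dimension. We illustrate the bound with Schur algebras and higher Auslander algebras.
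\end{abstract}

\maketitle

\section{Introduction and the main result}

A basic problem about any homological dimension is to decide how much of it is determined by the derived category. For dominant dimension, this problem is tied to two classical conjectures. Nakayama conjectured that a non-self-injective algebra has finite dominant dimension. Yamagata \cite{Ya} conjectured that this dimension is even bounded in terms of the number of simple modules, which is a derived invariant.

Dominant dimension itself is not a derived invariant. Chen and Xi \cite{CX} studied how it changes under tilting and conjectured that its finiteness is preserved by derived equivalences. Fang, Hu and Koenig \cite{FHK} showed that the change cannot in general be bounded by the length of a tilting complex. They also obtained such a bound when both algebras have positive $\nu$-dominant dimension. Recently, Enomoto and Marczinzik \cite{EM} proved that the conjecture of Chen and Xi is equivalent to Nakayama's conjecture, and the latter was disproved in \cite{OAI}.

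These recent counterexamples concern the value $\infty$, while the estimate of \cite{FHK} grows with the tilting complex. The purpose of this paper is to answer the quantitative question that they leave open.
\begin{quote}
\emph{Are the finite dominant dimensions occurring in a derived equivalence class bounded? Is this true at least when the value $\infty$ does not occur in the class?}
\end{quote}
This is what remains of Yamagata's conjecture if one excludes the counterexamples to Nakayama's conjecture and allows the bound to depend on the whole derived category.

We call an algebra \emph{$\nu$-stable} if its Nakayama functor $\nu$ sends projective-injective modules to projective modules. Morita algebras, that is, endomorphism algebras of generators over self-injective algebras, have this property \cite{KY}. Our main result, which combines Theorems~\ref{thm:main} and~\ref{thm:bound}, reads as follows.

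\begin{thmintro}
\leavevmode
\begin{enumerate}
\item There exists a finite-dimensional algebra $A$ over an algebraically closed field such that
\begin{enumerate}[(i)]
\item for every $d\geq 0$ there is a tilting $A$-module $T_d$ with $\domdim\End_A(T_d)^{\op}=d+2$, and
\item every algebra derived equivalent to $A$ is $\nu$-stable and has finite dominant dimension.
\end{enumerate}
\item Let $A$ and $B$ be derived equivalent finite-dimensional algebras over any field. If $A$ is $\nu$-stable and not self-injective, then
\[
\domdim A\leq\min\{\findim B,\ \findim B^{\op}\}.
\]
\end{enumerate}
\end{thmintro}

By (1), both questions have a negative answer. In particular, no finite derived invariant bounds the finite dominant dimensions. By (2), such behaviour among $\nu$-stable algebras requires infinite finitistic dimension on both sides. No assumption is made on $B$ in (2). If the Cartan form of $B$ is symmetric and non-degenerate, then $A$ is automatically $\nu$-stable (Corollary~\ref{cor:cartan}).

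The construction in (1) starts from a non-projective self-orthogonal module over a symmetric algebra. We take its existence from \cite{OAI}, and this is the only reason why our example has characteristic two. The modules $T_d$ are obtained by truncating a coresolution of $A$ by summands of one module. This method is due to Buan and Solberg \cite{BS}, and it was developed in terms of relative dominant dimension in \cite{CP}. Statements (1)(ii) and (2) rest on a second idea: dominant dimension controls the rate at which the powers of the derived Nakayama functor lower the top cohomological degree of certain complexes. A derived equivalence changes this degree by a bounded amount, so it does not change the rate.

Section~\ref{sec:prelim} collects the background and estimates this rate from below. Section~\ref{sec:bound} estimates it from above and proves (2). We construct the tilting modules in Section~\ref{sec:tilting} and treat the rest of their derived equivalence class in Section~\ref{sec:finite}. Examples are given in Section~\ref{sec:examples}.

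\section{Preliminaries}\label{sec:prelim}

All algebras are finite-dimensional over a field $k$, modules are finitely generated left modules, and $D=\Hom_k(-,k)$. Endomorphisms are multiplied by composition. We write $\add V$ for the category of direct summands of finite direct sums of copies of $V$. A module $V$ is {\bf self-orthogonal} if $\Ext^i(V,V)=0$ for all $i>0$. A {\bf tilting} $A$-module is a self-orthogonal module $T$ of finite projective dimension such that $A$ has a finite coresolution in $\add T$. In this case $A$ and $\End_A(T)^{\op}$ are derived equivalent.

Let $0\to A\to I^0\to I^1\to\cdots$ be the minimal injective coresolution of $A$. The {\bf dominant dimension} $\domdim A$ is the least $n$ such that $I^n$ is not projective, or $\infty$ if there is no such $n$. The {\bf finitistic dimension} $\findim A$ is the supremum of the finite projective dimensions of $A$-modules. We use two results of M\"uller \cite[Theorem~4 and Lemma~3]{Mu}. First, $\domdim A=\domdim A^{\op}$. Second, if $V$ is a generator-cogenerator over an algebra $\Lambda$, then
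\begin{equation}\label{eq:muller}
\domdim\End_\Lambda(V)=1+\inf\{i\geq1\mid\Ext^i_\Lambda(V,V)\neq0\}.
\end{equation}

Let $\Dm(A)$ be the derived category of bounded above complexes of $A$-modules. An object is {\bf perfect} if it is isomorphic to a bounded complex of projective modules. For $Y\in\Dm(A)$, put $\sup Y=\sup\{i\mid H^i(Y)\neq0\}$, so that $\sup 0=-\infty$. The derived Nakayama functor on $\Dm(A)$ is
\[
\nu=\nu_A=DA\otimes^{\mathsf L}_A-\ \cong\ D\RHom_A(-,A).
\]

\begin{Theorem}[Rickard {\cite[Sections~3--5]{Ri}}]\label{thm:rickard}
Let $A$ and $B$ be derived equivalent algebras. Then $A^{\op}$ and $B^{\op}$ are derived equivalent. Moreover, there is a bounded complex $\Theta$ of $(B,A)$-bimodules such that
\[
\Phi=\Theta\otimes_A^{\mathsf L}-\colon\Dm(A)\longrightarrow\Dm(B)
\]
is an equivalence, restricts to an equivalence on perfect complexes, and satisfies $\Phi\nu_A\cong\nu_B\Phi$.
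\end{Theorem}

For this functor, the integer $c=\sup\Theta$ satisfies
\begin{equation}\label{eq:c}
\sup\Phi Y\leq\sup Y+c\qquad\text{for all }Y\in\Dm(A).
\end{equation}

\begin{Def}
An algebra $A$ is {\bf $\nu$-stable} if $\nu P$ is projective for every projective-injective $A$-module $P$.
\end{Def}

The algebras of positive $\nu$-dominant dimension in \cite{FHK} are the $\nu$-stable algebras of positive dominant dimension.

\begin{Lemma}\label{lem:drop}
Let $A$ be $\nu$-stable. Choose an idempotent $e$, possibly zero, such that $Ae$ is the direct sum of one copy of each indecomposable projective-injective module. Let $Y\in\Dm(A)$.
\begin{enumerate}[(i)]
\item A simple module $S$ satisfies $eS=0$ if and only if its injective envelope is not projective.
\item The complexes of vector spaces $e\nu Y$ and $eY$ are quasi-isomorphic.
\item If $eY$ is acyclic and $n$ is an integer with $0\leq n\leq\domdim A$, then
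\[
\sup\nu^mY\leq\sup Y-mn\qquad\text{for all }m\geq0.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The functor $\nu$ induces an injective map from the finite set of isomorphism classes of indecomposable projective-injective modules to itself. This map is a permutation, so $Ae\cong\nu(Ae)=D(eA)$. Since $\Hom_A(S,D(eA))\cong D(eS)$, this gives (i). Dualising gives $eDA=D(Ae)\cong eA$ as right modules, which proves (ii).

By (ii), it is enough to prove (iii) for $m=1$. We may assume that $Y\neq0$ and that $Y^p=0$ for $p>t=\sup Y$. For $j<n$ we have $I^j\in\add D(eA)$. Since $\Hom_A(Y,D(eA))\cong D(eY)$, the complex $\Hom_A(Y,I^j)$ is acyclic for these $j$. Hence $\RHom_A(Y,A)$ is computed by the total Hom complex from $Y$ to the subcomplex $I^n\to I^{n+1}\to\cdots$. This complex is zero in degrees below $n-t$. Applying $D$ gives $\sup\nu Y\leq t-n$.
\end{proof}

We also need the following standard fact.

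\begin{Lemma}\label{lem:split}
If $V$ is self-orthogonal, then every bounded exact complex with terms in $\add V$ is contractible.
\end{Lemma}

\begin{proof}
Let $W$ be such a complex, with cycles $Z^j$. Ascending induction on the exact sequences $0\to Z^j\to W^j\to Z^{j+1}\to0$ gives $\Ext^i(V,Z^j)=0$ for all $i>0$ and all $j$. If $Z^{j+1}\in\add V$, then this sequence splits and $Z^j\in\add V$. By descending induction, all the sequences split.
\end{proof}

\section{An upper bound for dominant dimension}\label{sec:bound}

In this section, we compare Lemma~\ref{lem:drop} with an estimate in the opposite direction. The latter is a version for complexes of the classical argument bounding the grade of a module by the finitistic dimension.

\begin{Lemma}\label{lem:findim}
Let $B$ be an algebra with $f=\findim B^{\op}<\infty$. Then $\sup\nu Y\geq\sup Y-f$ for every non-zero $Y\in\Dm(B)$. In particular, $\nu Y\neq0$.
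\end{Lemma}

\begin{proof}
After a shift, we may assume that $\sup Y=0$. Represent $Y$ by a complex of projective modules $\cdots\to P_1\to P_0\to0$ with radical differentials and $P_0\neq0$. Write $(-)^*=\Hom_B(-,B)$. If $\sup\nu Y<-f$, then the complex $0\to P_0^*\to P_1^*\to\cdots$ is exact at $P_0^*,\ldots,P_f^*$. We obtain an exact sequence of right $B$-modules
\[
0\to P_0^*\to P_1^*\to\cdots\to P_{f+1}^*\to C\to0.
\]
The maps between the projective terms are radical, so this is a minimal projective resolution. Thus $\pd C=f+1$, contrary to the definition of $f$.
\end{proof}

\begin{Theorem}\label{thm:bound}
Let $A$ be a $\nu$-stable algebra which is not self-injective, and let $B$ be derived equivalent to $A$. Then
\[
\domdim A\leq\min\{\findim B,\ \findim B^{\op}\}.
\]
\end{Theorem}

\begin{proof}
Suppose that $f=\findim B^{\op}$ is finite, and let $n$ be an integer with $0\leq n\leq\domdim A$. Take $e$ as in Lemma~\ref{lem:drop} and $\Phi$ as in Theorem~\ref{thm:rickard}. Since $A$ is not self-injective, there is a simple module $S$ with $eS=0$. Lemma~\ref{lem:findim}, inequality \eqref{eq:c} and Lemma~\ref{lem:drop}(iii) give
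\[
\sup\Phi S-mf\ \leq\ \sup\nu_B^m\Phi S\ =\ \sup\Phi\nu_A^mS\ \leq\ c-mn
\]
for every $m\geq0$. The integers $\sup\Phi S$ and $c$ do not depend on $m$, so $n\leq f$. Hence $\domdim A\leq\findim B^{\op}$.

The projective-injective $A^{\op}$-modules form the category $\add D(Ae)$. Moreover, $\nu_{A^{\op}}(eA)=D(Ae)\cong eA$. So $A^{\op}$ is also $\nu$-stable, and the first part gives $\domdim A=\domdim A^{\op}\leq\findim B$.
\end{proof}

The {\bf Cartan form} of an algebra is the bilinear form on the Grothendieck group of its projective modules given by $\langle[P],[P']\rangle=\dim_k\Hom(P,P')$. It is the Euler form of the category of perfect complexes, and is therefore a derived invariant.

\begin{Cor}\label{cor:cartan}
Assume that the Cartan form of $B$ is symmetric and non-degenerate. Then every non-self-injective algebra $A$ derived equivalent to $B$ satisfies $\domdim A\leq\findim B$.
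\end{Cor}

\begin{proof}
The Cartan form of $A$ is also symmetric and non-degenerate. Let $I$ be a projective-injective $A$-module and write $I=\nu P$ with $P$ projective. For every projective $P'$ we have $\Hom_A(P',\nu P)\cong D\Hom_A(P,P')$, so
\[
\langle[P'],[I]\rangle=\langle[P],[P']\rangle=\langle[P'],[P]\rangle.
\]
Hence $[I]=[P]$, that is, $I\cong P$. It follows that $\nu I\cong I$. So $A$ is $\nu$-stable and Theorem~\ref{thm:bound} applies.
\end{proof}

An algebra $A$ is {\bf minimal Auslander--Gorenstein} if $\id_AA\leq n\leq\domdim A$ for some integer $n\geq2$ (see \cite{IS}). For these algebras the bound is attained.

\begin{Cor}\label{cor:mAG}
Let $A$ be a non-self-injective minimal Auslander--Gorenstein Morita algebra, and put $n=\domdim A$.
\begin{enumerate}[(i)]
\item The least finitistic dimension of an algebra derived equivalent to $A$ is $n$.
\item The greatest dominant dimension of a non-self-injective $\nu$-stable algebra derived equivalent to $A$ is $n$.
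\end{enumerate}
In particular, two derived equivalent algebras of this kind have the same dominant dimension.
\end{Cor}

\begin{proof}
If $\pd_AY=j<\infty$ and $Y\neq0$, then $\Ext_A^j(Y,A)\neq0$. Hence $\findim A\leq\id_AA\leq n$. Now (i) follows from Theorem~\ref{thm:bound} applied to $A$, and (ii) follows from the same theorem with $A$ in the role of $B$.
\end{proof}

\section{Tilting modules with endomorphism algebras of large dominant dimension}\label{sec:tilting}

We now turn to the negative result. Its starting point is the following counterexample to Tachikawa's second conjecture.

\begin{Theorem}[{\cite[Theorem~1.1]{OAI}}]\label{thm:oai}
Over the rational function field $\mathbb F_2(q,H_1,H_2)$, there exist a finite-dimensional symmetric algebra and a finite-dimensional non-projective self-orthogonal module over it.
\end{Theorem}

Field extensions preserve these properties. After extending scalars and passing to a direct summand, we may fix for this section and the next
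\begin{itemize}
\item a symmetric algebra $\Sigma$ over an algebraically closed field $k$, and
\item an indecomposable, non-projective, self-orthogonal $\Sigma$-module $X$.
\end{itemize}
Nothing else about $(\Sigma,X)$ will be used. With tensor products taken over $k$, put
\[
\Lambda=\Sigma\otimes\Sigma,\qquad M=X\otimes X,\qquad N_n=\Omega^nX\otimes\Sigma\quad(n\geq0).
\]
The algebra $\Lambda$ is symmetric. Tensoring the minimal projective resolution of $X$ with $\Sigma$ gives exact sequences of $\Lambda$-modules
\begin{equation}\label{eq:syz}
0\to N_{n+1}\to P_n\to N_n\to0
\end{equation}
with $P_n$ projective. For $n\geq2$, we define
\[
V_n=\Lambda\oplus M\oplus N_n\qquad\text{and}\qquad A_n=\End_\Lambda(V_n).
\]

For modules over a symmetric algebra and $i\in\mathbb Z$, write $\tExt^i(Y,Z)=\underline{\Hom}(\Omega^iY,Z)$ for Tate cohomology. It agrees with $\Ext^i(Y,Z)$ for $i>0$, and Auslander--Reiten duality takes the form
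\begin{equation}\label{eq:tate}
D\tExt^i(Y,Z)\cong\tExt^{-1-i}(Z,Y).
\end{equation}

\begin{Lemma}\label{lem:ext}
The module $M$ is self-orthogonal. For $i\in\mathbb Z$ and $m,n\geq0$, the following hold.
\begin{enumerate}[(i)]
\item $\tExt^i_\Lambda(N_m,N_n)\neq0$ if and only if $i+m-n\in\{-1,0\}$.
\item $\tExt^i_\Lambda(N_n,M)\neq0$ if and only if $i+n\in\{-1,0\}$.
\item $\tExt^i_\Lambda(M,N_n)\neq0$ if and only if $i\in\{n-1,n\}$.
\end{enumerate}
Consequently, $\domdim A_n=n$ for every $n\geq2$.
\end{Lemma}

\begin{proof}
The first assertion follows from the K\"unneth formula. Since $X$ is self-orthogonal and not projective, \eqref{eq:tate} shows that $\tExt^i_\Sigma(X,X)\neq0$ exactly for $i\in\{-1,0\}$. Tensoring a complete resolution of $X$ with $\Sigma$ gives a complete resolution of $N_0$. Therefore
\[
\tExt^i_\Lambda(N_0,X\otimes Y)\cong\tExt^i_\Sigma(X,X)\otimes Y
\]
for every $\Sigma$-module $Y$. By \eqref{eq:syz}, $N_n$ is stably isomorphic to $\Omega^nN_0$. Taking $Y=\Sigma$ and $Y=X$ proves (i) and (ii), and (iii) follows from (ii) and \eqref{eq:tate}.

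Thus, for $n\geq2$, the least positive $i$ with $\Ext^i_\Lambda(V_n,V_n)\neq0$ is $n-1$. The last assertion is now \eqref{eq:muller}.
\end{proof}

From now on, we write $V=V_2$ and $A=A_2$. Consider the contravariant functor $F=\Hom_\Lambda(-,V)$ from $\Lambda$-modules to $A$-modules. It restricts to a duality between $\add V$ and the projective $A$-modules.

The functor $F$ is also fully faithful. Indeed, let $Y$ be a $\Lambda$-module. Since $V$ is a cogenerator, two successive left $\add V$-approximations give an exact sequence $0\to Y\to V^0\to V^1$ such that $FV^1\to FV^0\to FY\to0$ is exact. Applying $\Hom_A(-,FZ)$ to the latter sequence identifies $\Hom_A(FY,FZ)$ with $\Hom_\Lambda(Z,Y)$.

The next proof is the truncation argument of \cite{BS} (compare \cite[Section~3]{CP}). Each single step is an instance of the derived equivalences that Hu and Xi \cite{HX} attach to $\mathcal D$-split sequences.

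\begin{Prop}\label{prop:tilting}
For every $d\geq0$, the $A$-module $T_d=F(V_{d+2})$ is a tilting module of projective dimension at most $d$, and $\End_A(T_d)^{\op}\cong A_{d+2}$.
\end{Prop}

\begin{proof}
Put $Q=F(\Lambda\oplus M)$ and $C_j=F(N_{j+2})$. Then $A=Q\oplus C_0$ and $T_d=Q\oplus C_d$.

Let $j\geq1$. By Lemma~\ref{lem:ext}(i) and (ii), $\Ext^1_\Lambda(N_{j+1},V)=0$. So $F$ turns \eqref{eq:syz} into an exact sequence
\begin{equation}\label{eq:cores}
0\to C_{j-1}\to Q_j\to C_j\to0,\qquad Q_j=F(P_{j+1})\in\add Q.
\end{equation}
As $F$ is fully faithful, the map $\Hom_A(Q_j,Q)\to\Hom_A(C_{j-1},Q)$ identifies with
\[
\Hom_\Lambda(\Lambda\oplus M,P_{j+1})\longrightarrow\Hom_\Lambda(\Lambda\oplus M,N_{j+1}).
\]
This map is surjective, because $\underline{\Hom}_\Lambda(M,N_{j+1})=0$ by Lemma~\ref{lem:ext}(iii).

The modules $C_0$ and $Q_j$ are projective. Induction on \eqref{eq:cores} therefore gives $\pd_AC_d\leq d$ and $\Ext^i_A(C_d,Q)=0$ for all $i>0$. Applying $\Hom_A(C_d,-)$ to \eqref{eq:cores} for $j=d,\ldots,1$, we get
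\[
\Ext_A^i(C_d,C_d)\cong\Ext_A^{i+d}(C_d,C_0)=0\qquad(i>0).
\]
Hence $T_d$ is self-orthogonal. Splicing the sequences \eqref{eq:cores} gives a finite coresolution of $C_0$, and so of $A$, in $\add T_d$. Thus $T_d$ is tilting. The description of its endomorphism algebra follows because $F$ is fully faithful.
\end{proof}

\section{Finiteness of dominant dimension on the whole class}\label{sec:finite}

We keep the notation of Section~\ref{sec:tilting}. It remains to control all algebras derived equivalent to $A$, and not only the algebras $A_n$. The second tensor factor of $\Lambda$ was introduced for the following lemma. Note that $V$ is not self-orthogonal.

\begin{Lemma}\label{lem:contractible}
Every bounded exact complex with terms in $\add V$ is contractible.
\end{Lemma}

\begin{proof}
Let $W$ be such a complex. After removing contractible summands, we may assume that its differentials are radical morphisms.

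Let $\rho$ denote restriction from $\Lambda$ to the subalgebra $1\otimes\Sigma\cong\Sigma$. The modules $\rho\Lambda$ and $\rho N_2$ are projective, while $\rho M$ is a direct sum of $\dim_kX$ copies of $X$. So $\rho W$ is a bounded exact complex in $\add(\Sigma\oplus X)$. It is contractible by Lemma~\ref{lem:split}.

Define an additive functor from $\Lambda$-modules to vector spaces by
\[
G(Y)=\Hom_\Sigma(X,\rho Y)/\rad_\Sigma(X,\rho Y),
\]
where $\rad_\Sigma$ is the radical of the category of $\Sigma$-modules. The complex $G(W)$ is exact, since $\rho W$ is contractible. As $X$ is indecomposable and not projective, we have $G(\Lambda\oplus N_2)=0$ and $G(M)\neq0$. The space $G(M)$ is a module over
\[
E=\End_\Lambda(M)\cong\End_\Sigma(X)\otimes\End_\Sigma(X),
\]
and $E$ is local because $k$ is algebraically closed.

Suppose that $M$ is a summand of some term of $W$. Let $i$ be the largest degree in which it occurs, say with multiplicity $a>0$. Then $G(W^{i+1})=0$, so the map $G(W^{i-1})\to G(W^i)=G(M)^a$ is surjective. This map is given by a matrix with entries in $\rad E$. Hence $G(M)=(\rad E)G(M)$, which contradicts Nakayama's lemma.

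So all terms of $W$ lie in $\add(\Lambda\oplus N_2)$. The module $\Lambda\oplus N_2$ is self-orthogonal by Lemma~\ref{lem:ext}(i), and Lemma~\ref{lem:split} applies.
\end{proof}

\begin{Prop}\label{prop:fixed}
If $Y\in\Dm(A)$ and $\nu Y$ are both perfect, then $\nu Y\cong Y$.
\end{Prop}

\begin{proof}
Let $\varepsilon\in A$ be the projection of $V$ onto its summand $\Lambda$. We first recall the description of $DA$ due to Fang and Koenig \cite{FK1}. We have $\varepsilon A\varepsilon\cong\Lambda^{\op}$ and $A\varepsilon\cong V$. Since $\Lambda$ is symmetric, we also have $D(\varepsilon A)=D\Hom_\Lambda(V,\Lambda)\cong V$. These identifications respect the actions of $A$ and $\Lambda$. Therefore there are isomorphisms of $A$-bimodules
\[
D(A\varepsilon\otimes_{\varepsilon A\varepsilon}\varepsilon A)\cong\Hom_\Lambda(A\varepsilon,D(\varepsilon A))\cong\End_\Lambda(V)=A.
\]
Multiplication now defines a bimodule homomorphism
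\[
s\colon DA\cong A\varepsilon\otimes_{\varepsilon A\varepsilon}\varepsilon A\longrightarrow A,
\]
which restricts to an isomorphism $\varepsilon DA\to\varepsilon A$.

Let $Z$ be the cone of $s\otimes^{\mathsf L}_AY\colon\nu Y\to Y$. Then $\varepsilon Z$ is acyclic. By hypothesis $Z$ is perfect, so $Z\cong F(W)$ for a bounded complex $W$ in $\add V$. The complex $\varepsilon F(W)=\Hom_\Lambda(W,\Lambda)$ is acyclic and $\Lambda$ is an injective cogenerator. Hence $W$ is exact. By Lemma~\ref{lem:contractible}, $W$ is contractible, and so $Z=0$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{thm:main}
The algebra $A=\End_\Lambda(\Lambda\oplus M\oplus N_2)$ has the following properties.
\begin{enumerate}[(i)]
\item For every $d\geq0$, the tilting module $T_d$ satisfies $\domdim\End_A(T_d)^{\op}=d+2$.
\item Every algebra derived equivalent to $A$ is $\nu$-stable and has finite dominant dimension.
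\end{enumerate}
Thus dominant dimension is finite but unbounded on the derived equivalence class of $A$.
\end{Theorem}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:tilting} and Lemma~\ref{lem:ext}.

For (ii), let $B$ be derived equivalent to $A$ and take $\Phi$ as in Theorem~\ref{thm:rickard}. Let $I$ be a projective-injective $B$-module, and write $I=\nu_BP$ with $P$ projective. Both $\Phi^{-1}P$ and $\nu_A\Phi^{-1}P\cong\Phi^{-1}I$ are perfect. They are isomorphic by Proposition~\ref{prop:fixed}. Hence $P\cong I$ and $\nu_BI\cong I$, so $B$ is $\nu$-stable. In particular, so is $A$. Let $e\in A$ and $e'\in B$ be idempotents as in Lemma~\ref{lem:drop}.

Since $\domdim A=2$, the term $I^2$ of the minimal injective coresolution of $A$ has an indecomposable non-projective summand. Let $S$ be the socle of this summand. Then $\Ext^2_A(S,A)\neq0$, and therefore
\begin{equation}\label{eq:nonzero}
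\nu_AS\neq0.
\end{equation}
By Lemma~\ref{lem:drop}(i) and (iii), we have $eS=0$ and $\sup\nu_A^mS\leq-2m$ for all $m\geq0$. Put $Y=\Phi S$. Lemma~\ref{lem:drop}(ii) for $B$, together with \eqref{eq:c}, gives
\[
\sup e'Y=\sup e'\nu_B^mY\leq\sup\Phi\nu_A^mS\leq c-2m
\]
for all $m\geq0$. So $e'Y$ is acyclic.

If $\domdim B$ were infinite, Lemma~\ref{lem:drop}(iii) would give $\sup\nu_BY\leq\sup Y-n$ for every $n\geq0$. Then $\Phi\nu_AS\cong\nu_BY=0$, contradicting \eqref{eq:nonzero}.
\end{proof}

By Theorem~\ref{thm:bound}, every algebra in this class has infinite finitistic dimension on both sides.

\section{Examples}\label{sec:examples}

We close with two families to which Theorem~\ref{thm:bound} applies, and one which shows the role of its hypothesis.

\begin{Example}
Let $k$ be algebraically closed of characteristic $p>0$, and let $B$ be the Schur algebra $S(m,r)$ with $m\geq r\geq p$. It is a Morita algebra with symmetric Cartan matrix of determinant one. Its dominant dimension is $2(p-1)$ by \cite{FK2}. Its global dimension is $2(r-\alpha_p(r))$ by \cite{To}, where $\alpha_p(r)$ is the sum of the base $p$ digits of $r$.

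An algebra $B'$ derived equivalent to $B$ has finite global dimension and is not semisimple, so it is not self-injective. Corollary~\ref{cor:cartan} and Theorem~\ref{thm:bound} give
\[
\domdim B'\leq2(r-\alpha_p(r))\qquad\text{and}\qquad\gldim B'\geq2(p-1).
\]
For $p\leq r<2p$, both bounds are attained by $B$.
\end{Example}

\begin{Example}
Let $U$ be a $d$-cluster tilting module over a non-semisimple self-injective algebra. By \cite{Iy}, the Morita algebra $\End(U)$ has global and dominant dimension $d+1$. By Corollary~\ref{cor:mAG}, no derived equivalence lowers its global dimension. In particular, $d$ can be recovered from the derived category of $\End(U)$.
\end{Example}

\begin{Example}
Let $H$ be the path algebra of the linearly oriented quiver with $n+1$ vertices, where $n\geq2$. The algebra $H/\rad^2H$ is derived equivalent to $H$ and has dominant dimension $n$, whereas $\gldim H=1$. So $\nu$-stability cannot be omitted from Theorem~\ref{thm:bound}.

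Here the derived equivalence class changes with $n$. We do not know whether, in a fixed class of finite finitistic dimension, the dominant dimensions of the algebras that are not $\nu$-stable must also be bounded.
\end{Example}

\end{document}
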